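\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[linktocpage=true,colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\nnuts}{n_{\mathrm{nuts}}}
\newcommand{\nbolts}{n_{\mathrm{bolts}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Riem}{Riem}
\numberwithin{equation}{section}

\title[Uniqueness of instantons with $S^1$ symmetry]{A short proof of uniqueness for gravitational instantons with $S^1$ symmetry}
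\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Aksteiner, Andersson, Dahl, Nilsson and Simon, an $S^1$-symmetric ALF gravitational instanton with the topology of Kerr or Taub-bolt belongs to the corresponding family, and one with the topology of Chen--Teo is Hermitian. A short proof is given here, based on a regularized form of their divergence identity, Smith theory, and uniqueness for ordinary differential equations. It does not use the $G$-signature theorem, the structure of nodal sets, asymptotic expansions at infinity, or any classification of Hermitian or toric instantons.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Gravitational instantons are complete Ricci-flat four-manifolds whose curvature decays at infinity. This paper concerns the asymptotically locally flat (ALF) ones that carry an isometric circle action with a bounded generator. These are called $S^1$-instantons, see Definition \ref{def:ALF}.

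The basic examples that are not hyperk\"ahler are the Kerr instantons on $S^4\setminus S^1\cong\Reals^2\times S^2$ \cite{GH77}, the Taub-bolt instanton on $\CP^2\setminus\{\mathrm{pt.}\}$ \cite{Page}, and the Chen--Teo instantons on $\CP^2\setminus S^1$ \cite{ChenTeo}. All of them are Hermitian, that is, they admit an integrable complex structure compatible with the metric, see \cite{AA}. Li and Sun \cite{LiSun} have constructed non-Hermitian examples on manifolds with larger second Betti number, so a uniqueness theorem needs a hypothesis on the topology. Our aim is to give a simpler proof of the following result of Aksteiner, Andersson, Dahl, Nilsson and Simon \cite[Theorem 1.1]{AADNS}.

\begin{thm}\label{thm:main}
For an ALF $S^1$-instanton $(\cM,g)$, the following statements hold.
\begin{enumerate}
\item\label{case:K} If $\cM\cong S^4\setminus S^1$, then $(\cM,g)$ is a Kerr instanton.
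\item\label{case:TB} If $\cM\cong \CP^2\setminus\{\mathrm{pt.}\}$, then $(\cM,g)$ is a Taub-bolt instanton.
\item\label{case:CT} If $\cM\cong \CP^2\setminus S^1$, then $(\cM,g)$ is Hermitian.
\end{enumerate}
\end{thm}

\begin{remark}
In \cite{AADNS} the end is assumed to be of type ALF-$A_k$. We do not need this assumption. In particular, the action may have exceptional orbits at infinity, as it does for a rotating Kerr instanton.
\end{remark}

The method goes back to Israel's theorem on static black holes \cite{Israel}. Simon \cite{Simon} found a pair of currents with non-negative divergence which extend Israel's argument to instantons with a twisting Killing field. Uniqueness results under additional hypotheses were obtained in \cite{Simon,MarsSimon}. The proof in \cite{AADNS} integrates Simon's identity to get an inequality for the fixed point data, shows that equality holds for the three topologies, and then identifies the metric. We keep this plan and this current. The four steps that carry most of the weight in \cite{AADNS} are replaced as follows.

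\begin{enumerate}
\item[(a)] The current is singular where the self-dual part $F$ of $d\xi$ vanishes, $\xi$ being the Killing field. In \cite{AADNS} this set is controlled by B\"ar's theorem on nodal sets \cite{Bar}. We write the current as a linear operator applied to $|F|$, and observe that its divergence stays non-negative when $|F|$ is replaced by the smooth function $(|F|^2+\eps^2)^{1/2}$. Nothing then needs to be known about the zeros.
\item[(b)] The flux at infinity is computed in \cite{AADNS} from an expansion of the Ernst potentials, proved by spectral analysis on the end. Only an inequality is needed, and we get it by integrating twice in the radial variable.
\item[(c)] In \cite{AADNS} equality is established through the $G$-signature theorem, the weight lemmas of Jang \cite{Jang}, and a case analysis allowing any number of fixed points. By Smith theory the fixed point set has at most three components, and a short computation suffices.
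\item[(d)] To identify the metric, \cite{AADNS} appeals to ambitoric geometry \cite{ACG} and to the classification of toric Hermitian instantons \cite{BG}. We show that equality gives a closed first order system, whose solution is determined by $\nabla\xi$ at one fixed point. The Cartan--Ambrose--Hicks theorem then provides the isometry.
\end{enumerate}

Several ingredients have a history of their own. The nut charge is due to Gibbons and Hawking \cite{GH79}. The use of Smith theory for circle actions on simply connected four-manifolds is classical, see \cite{Fintushel}, and the pattern of weights that we find for three fixed points is known for closed manifolds, see \cite{Jang}. The equality condition is the Riemannian form of Mars' characterization of Kerr \cite{Mars}. The two-forms in (d) correspond to the Killing spinor of Walker and Penrose \cite{WP}, and closed systems of this kind are familiar in the local theory of type D metrics, see \cite{FS}. The asymptotics of bounded Killing fields are treated in \cite[Appendix B]{AADNS} and \cite{Ozuch}, and we include a direct proof of the part we need.

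No result of \cite{AADNS} is assumed. Apart from standard differential geometry and the existence of the Kerr and Taub-bolt metrics, we use only classical results on group actions and the Cartan--Ambrose--Hicks theorem. They are stated where they are applied.

\section{ALF instantons}\label{sec:ALF}

We take $\Delta=\nabla^a\nabla_a$ and fix the sign of the curvature so that $R_{1212}$ is a sectional curvature. Vectors and one-forms are identified using $g$.

\begin{definition}[\cite{BG,AADNS}]\label{def:ALF}
A complete connected Ricci-flat four-manifold $(\cM,g)$ is an \emph{ALF instanton} if the complement of a compact set is diffeomorphic to $(r_0,\infty)\times L$, with $L$ a finite quotient of $S^1\times S^2$ or $S^3$, and there
\[
|\mathring\nabla^k(g-\mathring g)|_{\mathring g}=O(r^{-1-k})\quad\text{for all }k\geq0,\qquad \mathring g=dr^2+r^2\gamma+\eta^2 .
\]
Here $L$ carries a one-form $\eta$ and a vector field $T$ with $\eta(T)=1$ and $\iota_Td\eta=0$, and $\gamma$ is a $T$-invariant transverse metric of curvature $+1$. It is an \emph{$S^1$-instanton} if $S^1=\Reals/2\pi\Zbb$ acts effectively by isometries and the generator $\xi$ has bounded norm.
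\end{definition}

From now on $(\cM,g)$ is as in one of the cases \eqref{case:K}--\eqref{case:CT} of Theorem \ref{thm:main}. Then $\cM$ is simply connected and has the homology of $S^2$, $S^2$, or $S^2\vee S^2$, so $\chi[\cM]=2$, $2$, or $3$. The group $\pi_1(L)$ is the fundamental group at infinity of $\cM$, so it is $\Zbb$, trivial, or $\Zbb$, respectively. We fix an orientation of $\cM$, which we are free to reverse. Put $\lambda=|\xi|^2$ and $S_R=\{r=R\}$.

The manifold $L$ is covered by finitely many charts $(z,t)$, with $z$ in an open subset of the round sphere, in which $T=\partial_t$ and $\eta-dt$ is a one-form in $z$. In the coordinates $(y,t)$, $y=rz\in\Reals^3$, the metric is $dy^2+dt^2$ up to an error whose $k$-th derivatives are $O(r^{-1-k})$. Therefore
\begin{equation}\label{eq:model}
\Riem=O(r^{-3}),\qquad \nabla\eta=O(r^{-2}),\qquad \nabla^2(r^2/2)=g-\eta^2+O(r^{-1}).
\end{equation}
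Since $S_R$ is connected and has diameter $O(R)$, a function whose gradient is $O(r^{-2})$ equals a constant plus $O(r^{-1})$.

\begin{lemma}\label{lem:asymp}
After rescaling $g$, and possibly changing the sign of $(\eta,T)$,
\[
\lambda=1+O(r^{-1}),\quad \eta(\xi)=1+O(r^{-1}),\quad \nabla\xi=O(r^{-2}),\quad \nabla^2\xi=O(r^{-3}).
\]
\end{lemma}

\begin{proof}
The Killing equation implies
\begin{equation}\label{eq:Kostant}
\nabla_c\nabla_a\xi_b=R_{abdc}\xi^d,
\end{equation}
so $\nabla^2\xi=O(r^{-3})$. Taylor's formula for the bounded field $\xi$, along the geodesics of length $r/2$ issuing from a point at radius $r$, gives $\nabla\xi=O(r^{-1})$. Integrating $\nabla^2\xi$ inwards from infinity improves this to $O(r^{-2})$. Hence $\lambda$ and $\eta(\xi)$ have gradients $O(r^{-2})$, and they tend to constants $\lambda_\infty$ and $c$. As $\Delta\lambda=2|\nabla\xi|^2\geq0$ and $\xi\not\equiv0$, we have $\lambda_\infty>0$. By \eqref{eq:model},
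\[
\xi\bigl(\xi(r^2/2)\bigr)=\lambda-\eta(\xi)^2+O(r^{-1}).
\]
The left hand side has mean zero on every orbit, so $c^2=\lambda_\infty$. Now rescale.
\end{proof}

This normalization is in force in the rest of the paper. We give $L$ the metric $\gamma+\eta^2$.

\begin{lemma}[The action at infinity]\label{lem:infty}
There are an integer $n\geq1$ and a compact invariant domain $\cM_0$, which is a deformation retract of $\cM$ and contains all fixed points in its interior, such that the following holds on $\Sigma=\partial\cM_0$.
\begin{enumerate}
\item[(i)] If $n=1$ the action on $\Sigma$ is free. If $n>1$ it is free except for two orbits with stabilizer $\Zbb_n$. In case \eqref{case:TB}, $n=1$.
\item[(ii)] $\Vol(L)=8\pi^2/n$.
\item[(iii)] If $\theta$ is an invariant one-form on $\Sigma$ with $\theta(\xi)=1$, then $\int_\Sigma\theta\wedge d\theta$ is $\pm4\pi^2$ in case \eqref{case:TB}, and $0$ in cases \eqref{case:K} and \eqref{case:CT}.
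\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\log(r/R)$. The functions $\xi(s)$, $\xi(z^i)$ and $\eta(\xi)-1$ are $O(r^{-1})$ with gradients $O(r^{-2})$, and the coordinate fields of $(s,z,t)$ have length $O(r)$. So, on the fixed cylinder $\{|s|\leq1\}\times L$, we have $\xi\to T$ in $C^1$ as $R\to\infty$. It follows that the flow of $T$ is $2\pi$-periodic, and that the average $\bar s$ of $s$ over the orbits of $\xi$ tends to $s$ in $C^1$ near $s=0$. Thus $\Sigma=\{\bar s=0\}$ is an invariant graph over $L$. Transported to $L$, the action on $\Sigma$ converges in $C^1$ to the flow of $T$.

An action of a compact Lie group on a closed manifold is conjugate to every action sufficiently $C^1$-close to it \cite{Palais,GK}. For large $R$, which we now fix, the actions on $\Sigma$ and $L$ are therefore conjugate. They are effective, since an orientation preserving isometry fixing a hypersurface pointwise is the identity. Let $\cM_0$ be the compact domain bounded by $\Sigma$.

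The quotient $O=L/S^1$ is a closed orientable orbifold of curvature $+1$. Hence $O=S^2/\Gamma$, where $\Gamma\subset SO(3)$ is the orbifold fundamental group, a quotient of $\pi_1(L)$, see \cite[\S\S 2--3]{Scott}. So $\Gamma$ is a cyclic group of rotations, and it is trivial in case \eqref{case:TB}. Let $n$ be its order. The cone points of $O$ are the exceptional orbits, and $\Vol(L)=2\pi\cdot4\pi/n$. This gives (i) and (ii).

The integral in (iii) is independent of $\theta$: adding a basic form $\beta$ changes the integrand by $-d(\theta\wedge\beta)$. In case \eqref{case:TB}, $\Sigma$ is a simply connected principal circle bundle over $S^2$, so its Euler number is $\pm1$. In the other cases, averaging gives an invariant one-form on $\Sigma$ which is closed but not exact. Its value on $\xi$ is constant, and is non-zero because $H^1(O;\Reals)=0$. So $\theta$ can be chosen closed.
\end{proof}

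\section{The fixed point set}\label{sec:fix}

At each point of the fixed point set $\Fix=\{\lambda=0\}$ there is an oriented orthonormal frame in which
\begin{equation}\label{eq:weights}
\nabla\xi=p\,e^1\wedge e^2+q\,e^3\wedge e^4 .
\end{equation}
Here $p,q$ are integers, and they are coprime because the action is effective. If $pq\neq0$ the fixed point is isolated, and is called a \emph{nut} with \emph{weights} $|p|,|q|$. Otherwise we can take $(p,q)=(1,0)$, and the point lies on a closed totally geodesic fixed surface, called a \emph{bolt}. Reversing the orientation changes the sign of $pq$.

\begin{lemma}\label{lem:fix}
Every bolt is a sphere, and $\chi[\cM]=\nnuts+2\nbolts$. For each integer $w>1$, the number of nuts having $w$ as a weight is even, and it is positive if $w=n$.
\end{lemma}

\begin{proof}
We use two facts about a compact manifold $X$, possibly with boundary, see \cite[Ch.~III]{Bredon}. If $S^1$ acts smoothly on $X$, then $\chi[X^{S^1}]=\chi[X]$. If $\Zbb_\ell$ acts smoothly, with $\ell$ prime, then Smith's inequality $\sum_i b_i(X^{\Zbb_\ell};\Fbb_\ell)\leq\sum_i b_i(X;\Fbb_\ell)$ holds.

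Let $Y=\cM_0^{\Zbb_\ell}$. It is an $S^1$-invariant disjoint union of points and compact surfaces, the surfaces being orientable if $\ell$ is odd, and $\partial Y=Y\cap\Sigma$. Since $Y^{S^1}=\Fix$ and $\cM_0$ has no odd homology,
\[
\sum_i b_i(Y;\Fbb_\ell)\leq\chi[\cM]=\chi[\Fix]=\chi[Y].
\]
Hence $b_1(Y;\Fbb_\ell)=0$, and every surface in $Y$ is a sphere or a disc. The bolts are closed surfaces in $Y$, which proves the first sentence.

Given $w>1$, choose $\ell$ dividing $w$. On a surface in $Y$ which is not a bolt, the circle acts by rotations with some integer speed. The nuts having the weight $w$ are exactly the fixed points on the surfaces for which this speed is $w$. Each such sphere contains two of them and each such disc contains one. The boundary of such a disc is an orbit in $\Sigma$ with stabilizer $\Zbb_w$, and each such orbit bounds one. By Lemma \ref{lem:infty} there are two discs if $w=n$, and none otherwise.
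\end{proof}

\section{The Killing field and its potentials}\label{sec:killing}

On two-forms we use the inner product $\la G,G'\ra=\frac14G_{ab}G'^{ab}$. A unit element of $\Lambda^\pm$ is then an orthogonal almost complex structure, so that
\begin{equation}\label{eq:iso}
\la\iota_\xi G,\iota_\xi G'\ra=\lambda\la G,G'\ra\qquad\text{for }G,G'\in\Lambda^+\text{ or }G,G'\in\Lambda^- .
\end{equation}
As $g$ is Ricci-flat, the curvature operator $G_{ab}\mapsto\frac12R_{abcd}G^{cd}$ is the sum of symmetric trace-free endomorphisms $W^\pm$ of $\Lambda^\pm$, and these are divergence free by the Bianchi identity. We write $|W^\pm|^2$ for the trace of $(W^\pm)^2$.

Decompose $d\xi=2\nabla\xi=F^++F^-$, and set $f_\pm=|F^\pm|$. At a fixed point, \eqref{eq:weights} gives
\begin{equation}\label{eq:fpq}
f_\pm=|p\pm q| .
\end{equation}
By \eqref{eq:Kostant} the form $d\xi$ is coclosed, so the invariant forms $F^\pm$ are closed and coclosed. Hence $\iota_\xi F^\pm$ is closed, and it is $O(r^{-2})$. Since $\cM$ is simply connected, there are invariant functions $x_\pm$ with
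\[
dx_\pm=\iota_\xi F^\pm,\qquad x_\pm=O(r^{-1}).
\]
The usual Ernst potentials are $1-2x_\pm$. From $\iota_\xi d\xi=-d\lambda$ we get
\begin{equation}\label{eq:sum}
x_++x_-=1-\lambda .
\end{equation}
We write $F,f,x,W$ for $F^+,f_+,x_+,W^+$. Statements about them apply also to $F^-,f_-,x_-,W^-$, by reversing the orientation. On $\cM\setminus\Fix$ define
\[
\cD h=\Delta h+2\lambda^{-1}\la dx,dh\ra,\qquad \tau=\lambda^{-2}d(x_+-x_-)=\lambda^{-2}(2\,dx+d\lambda).
\]

\begin{prop}\label{prop:id}
For vectors $X$ and self-dual forms $G$,
\begin{gather}
\la\nabla_XF,G\ra=(WG)(\xi,X),\qquad d(f^2/2)=\iota_\xi(WF),\label{eq:dF}\\
|dx|^2=\lambda f^2,\qquad \Delta x=-2f^2,\qquad \Div\tau=0,\label{eq:x}\\
\Delta(f^2/2)=\lambda|W|^2-2\la WF,F\ra,\qquad \cD(f^2/2)=\lambda|W|^2 .\label{eq:Bochner}
\end{gather}
\end{prop}

\begin{proof}
The first equation in \eqref{eq:dF} is \eqref{eq:Kostant}, and the second is its case $G=F$. For any self-dual form $G$,
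\begin{equation}\label{eq:divG}
\Div(\iota_\xi G)=-2\la F,G\ra+\xi^a\nabla^bG_{ab}.
\end{equation}
Taking $G=F$ gives $\Delta x=-2f^2$, and \eqref{eq:iso} gives $|dx|^2=\lambda f^2$. With \eqref{eq:sum} it follows that
\begin{equation}\label{eq:taulambda}
\Delta(x_+-x_-)=-2(f_+^2-f_-^2),\qquad \la\tau,d\lambda\ra=-\lambda^{-1}(f_+^2-f_-^2),
\end{equation}
and so $\Div\tau=\lambda^{-2}\Delta(x_+-x_-)-2\lambda^{-1}\la\tau,d\lambda\ra=0$.

Next take $G=WF$ in \eqref{eq:divG}. By the Bianchi identity and \eqref{eq:dF}, the last term is $\sum_b(W\nabla_{e_b}F)(\xi,e_b)=|\nabla F|^2$, which equals $\lambda|W|^2$ by \eqref{eq:dF} and \eqref{eq:iso}. This is the first equation in \eqref{eq:Bochner}. The second follows because $\la dx,d(f^2/2)\ra=\lambda\la WF,F\ra$.
\end{proof}

Fluxes are always taken with respect to the outward unit normal $\nu$. For small $\delta$, the set $\{\lambda\leq\delta\}$ consists of one tube $U_\delta$ around each component of $\Fix$. Define the number $e$ by letting $-4\pi^2e$ be the flux of $\tau$ through $\Sigma$, or equivalently through $S_R$ for large $R$. It changes sign with the orientation.

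\begin{lemma}[Charges]\label{lem:charge}
We have $e=\pm1$ in case \eqref{case:TB}, and $e=0$ otherwise. The flux of $\tau$ out of the tube around a nut is $-4\pi^2/(pq)$. In particular,
\begin{equation}\label{eq:e}
e=\sum_{\mathrm{nuts}}\frac1{pq}\qquad\text{if there are no bolts.}
\end{equation}
\end{lemma}

\begin{proof}
We have $\tau=\lambda^{-2}\iota_\xi{*d\xi}$, so $*\tau=\pm\theta\wedge d\theta$ with $\theta=\lambda^{-1}\xi$. The first claim is therefore Lemma \ref{lem:infty}(iii). At a nut, $f_+^2-f_-^2=4pq$, and $\lambda=p^2|\zeta_1|^2+q^2|\zeta_2|^2+O(|\zeta|^3)$ in normal coordinates $\zeta\in\mathbb C^2$. The flux does not depend on $\delta$, and by \eqref{eq:taulambda} it equals
\[
\delta^{-2}\int_{U_\delta}\Delta(x_+-x_-)=-8pq\,\delta^{-2}\,\frac{\pi^2\delta^2}{2p^2q^2}+o(1)=-\frac{4\pi^2}{pq}+o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pos}
The form $F$ does not vanish identically, $x>0$ on $\cM$, and $x\geq c/r$ on the end for some $c>0$.
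\end{lemma}

\begin{proof}
If $F\equiv0$, then by \eqref{eq:fpq} every fixed point is a nut with $pq=-1$. Lemma \ref{lem:fix} and \eqref{eq:e} then give $e=-\chi[\cM]\leq-2$, contradicting $|e|\leq1$. So $x$ is a non-constant superharmonic function tending to zero, and hence positive. For large $r$ we have $\Delta(r^{-1}+r^{-3/2})=\frac34r^{-7/2}+O(r^{-4})>0$. By the maximum principle, $x\geq c(r^{-1}+r^{-3/2})$ there.
\end{proof}

\section{The divergence identity}\label{sec:div}

For a function $h$, define on $\cM\setminus\Fix$ the current
\begin{equation}\label{eq:Psi}
\Psi(h)=d\Bigl(\frac hx\Bigr)+\frac{dh}{\lambda}+h\tau .
\end{equation}
For $h=f$ this is the current that is integrated in \cite[\S 6]{AADNS}. We shall use it for the smooth invariant functions $h_\eps=(f^2+\eps^2)^{1/2}$.

\begin{prop}\label{prop:div}
Let $h=h_\eps$ with $\eps\geq0$. At points where $h>0$ and $\lambda>0$,
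\begin{equation}\label{eq:div}
\Div\Psi(h)=\frac1h\Bigl(\frac1\lambda+\frac1x\Bigr)\biggl[\Bigl(\lambda|W|^2-\frac32|dh|^2\Bigr)+\frac12\Bigl|dh-\frac{2h}{x}dx\Bigr|^2\biggr],
\end{equation}
and both terms in the square bracket are non-negative.
\end{prop}

\begin{proof}
Since $\tau=\lambda^{-2}(2\,dx+d\lambda)$ is divergence free, $\Div(\lambda^{-1}dh+h\tau)=\lambda^{-1}\cD h$. Using $\Delta x=-2\lambda^{-1}|dx|^2$, we also have
\[
\Delta\Bigl(\frac hx\Bigr)=\frac{\cD h}{x}+\Bigl(\frac1\lambda+\frac1x\Bigr)\Bigl(-\frac{2\la dh,dx\ra}{x}+\frac{2h|dx|^2}{x^2}\Bigr).
\]
By \eqref{eq:Bochner}, $h\cD h=\lambda|W|^2-|dh|^2$. Adding the two divergences and completing the square gives \eqref{eq:div}.

The eigenvalues of a trace-free symmetric $3\times3$ matrix $W$ have square at most $\frac23|W|^2$. So \eqref{eq:dF} and \eqref{eq:iso} give $|dh|^2=\lambda h^{-2}|WF|^2\leq\frac23\lambda|W|^2$.
\end{proof}

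Let $Q=\Div\Psi(f)\geq0$ on the set where $f>0$ and $\lambda>0$, and let $Q=0$ elsewhere.

\begin{lemma}[The case of equality]\label{lem:eq}
Suppose that $Q\equiv0$. Then $f=x^2/m$ for a constant $m>0$, and the nowhere vanishing form $K=m^2x^{-3}F$ satisfies
\begin{equation}\label{eq:system}
\nabla_XK=2(X\wedge\xi)^+,\qquad F=\frac{mK}{|K|^3},\qquad W=\frac{m}{|K|^5}\bigl(3K\otimes K-|K|^2\bigr).
\end{equation}
Moreover, $(\cM,g)$ is Hermitian.
\end{lemma}

\begin{proof}
The vanishing of the last square in \eqref{eq:div} says that $f/x^2$ is locally constant on the non-empty open set $\{f>0\}$. Since $x>0$ on $\cM$, each component of this set is closed. So $f=x^2/m$ on all of $\cM$.

Let $J=F/f$. Since $df=\iota_\xi(WJ)$ and $dx=f\iota_\xi J$, the equation $df=2f\,dx/x$ means that $WJ=2(f^2/x)J$. The vanishing of the first term in \eqref{eq:div} gives $|W|^2=6(f^2/x)^2$, so the other two eigenvalues are both $-f^2/x$. Thus
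\[
WG=x^{-1}\bigl(3\la F,G\ra F-f^2G\bigr)
\]
off $\Fix$, and by continuity everywhere. As $|K|=m/x$, this proves the last two equations in \eqref{eq:system}. The first follows from \eqref{eq:dF}, because
\[
\la\nabla_XK,G\ra=\frac{m^2}{x^3}\Bigl((WG)(\xi,X)-\frac3xF(\xi,X)\la F,G\ra\Bigr)=-G(\xi,X)=2\la X\wedge\xi,G\ra .
\]

Finally, let $X,Y,Z$ be vector fields of type $(1,0)$ for $J$. Anti-self-dual forms have type $(1,1)$, and $T^{1,0}$ is isotropic, so $(\nabla_XK)(Y,Z)=2(X\wedge\xi)(Y,Z)=0$. On the other hand, differentiating $K(Y,Z)=0$ and $g(Y,Z)=0$ gives $(\nabla_XK)(Y,Z)=2i|K|\,g(\nabla_XY,Z)$. Hence $\nabla_XY$ has type $(1,0)$. So $T^{1,0}$ is closed under brackets, and $J$ is integrable.
\end{proof}

\section{Integration of the identity}\label{sec:int}

Define
\begin{equation}\label{eq:N}
N^\pm=2\nbolts\pm\sum_{\mathrm{nuts}}\frac{|p\pm q|}{pq}.
\end{equation}
Reversing the orientation interchanges $N^+$ and $N^-$. In this section we prove the following inequality, which corresponds to the boundary term inequality of \cite[\S 6]{AADNS}.

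\begin{prop}\label{prop:ineq}
We have $N^+\geq2/n$. If equality holds, then $Q\equiv0$, and the constant $m$ of Lemma \ref{lem:eq} satisfies
\begin{equation}\label{eq:mass}
\lim_{R\to\infty}\int_{S_R}\partial_\nu x=-\frac{8\pi^2m}{n}.
\end{equation}
\end{prop}

\subsection{The flux at the fixed point set}

\begin{lemma}\label{lem:fixflux}
$\displaystyle\lim_{\eps\to0}\lim_{\delta\to0}\int_{\{\lambda=\delta\}}\la\Psi(h_\eps),\nu\ra=-4\pi^2N^+$, where $\nu=d\lambda/|d\lambda|$.
\end{lemma}

\begin{proof}
Write $h=h_\eps$, and let $\rho$ be the distance to $\Fix$. The term $d(h/x)$ is smooth on $\cM$ and does not contribute.

Near a nut $P$ we have $\tau=O(\rho^{-3})$, so $\Psi(h)=h(P)\tau+O(\rho^{-2})$. By Lemma \ref{lem:charge} the flux tends to $-4\pi^2h(P)/(pq)$ as $\delta\to0$. By \eqref{eq:fpq}, $h(P)\to|p+q|$ as $\eps\to0$.

Along a bolt $B$ we have $f_\pm=1$, so $f_\pm$ is smooth near $B$. Each function $u\in\{h,f_+,f_-\}$ is constant on $B$ and invariant under rotation of the normal planes. Hence $u=u|_B+\frac14\rho^2\Delta u|_B+O(\rho^3)$, and this expansion may be differentiated. Also $\lambda=\rho^2+O(\rho^3)$. Together with \eqref{eq:taulambda} this gives
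\[
\lambda^{-1}\partial_\nu h=\frac{\Delta h}{2\rho}+O(1),\qquad \la\tau,\nu\ra=-\frac{\Delta f_+-\Delta f_-}{4\rho}+O(1).
\]
The normal circles have length $2\pi\rho+O(\rho^2)$, so as $\delta\to0$ the flux tends to
\[
\frac\pi2\int_B\bigl(2\Delta h-h(\Delta f_+-\Delta f_-)\bigr).
\]
As $\eps\to0$, this tends to $\frac\pi2\int_B(\Delta f_++\Delta f_-)$. On $B$ we have $df_\pm=0$ and $d\xi=2e^1\wedge e^2$, where $e_1,e_2$ span the normal plane. So \eqref{eq:Bochner} gives
\[
\Delta f_++\Delta f_-=-2\la W^+F^+,F^+\ra-2\la W^-F^-,F^-\ra=-4R_{1212}.
\]
Since $g$ is Einstein, $R_{1212}=R_{3434}$, and this is the Gauss curvature of the totally geodesic sphere $B$. By Gauss--Bonnet, the bolt contributes $-8\pi^2$.
\end{proof}

\subsection{The flux at infinity and proof of Proposition \ref{prop:ineq}}

Let $I(R)$ be the integral of $Q$ over the compact region bounded by $S_R$. Apply the divergence theorem to $\Psi(h_\eps)$ on this region with $\{\lambda<\delta\}$ removed. Let first $\delta\to0$ and then $\eps\to0$. By Proposition \ref{prop:div}, Fatou's lemma and Lemma \ref{lem:fixflux},
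\begin{equation}\label{eq:flux}
I(R)\leq4\pi^2N^++\Phi(R),\qquad \Phi(R)=\int_{S_R}\la\Psi(f),\nu\ra .
\end{equation}
Here $df$ is taken to be zero on $\{f=0\}$. With this convention $dh_\eps\to df$ pointwise and boundedly on $S_R$, and $df$ agrees almost everywhere with the differential of the Lipschitz function $f$. If $f>0$ everywhere we can work with $\eps=0$ throughout, and then \eqref{eq:flux} is an equality.

Let $v=f/x$ and $\bar v(R)=\int_Lv(R,\cdot)$. By Lemmas \ref{lem:asymp} and \ref{lem:pos}, we have $v=O(r^{-1})$, $dv=O(r^{-2})$ and $\Psi(f)=dv+O(r^{-3})$. The function $\bar v$ is locally Lipschitz, and for almost every $R$,
\begin{equation}\label{eq:Phi}
\Phi(R)=\int_{S_R}\partial_\nu v+O(R^{-1})=R^2\bar v'(R)+O(R^{-1}).
\end{equation}
Fix a large $R_0$ and put $A=4\pi^2N^+-I(R_0)$. Below, $C$ denotes constants independent of $R$. Since $I$ is non-decreasing, \eqref{eq:flux} and \eqref{eq:Phi} give $\bar v'(R)\geq-AR^{-2}-CR^{-3}$ for almost every $R\geq R_0$. Integrating from $R$ to infinity, where $\bar v$ vanishes, we obtain
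\[
\bar v(R)\leq AR^{-1}+CR^{-2}.
\]
On the other hand, \eqref{eq:x} says that $v=\lambda^{-1/2}|d\log x|$, so $v\geq-\partial_r\log x-Cr^{-2}$. Integrating this, and using $x=O(r^{-1})$, we find
\[
\Vol(L)\log R-C\leq\int_{R_0}^R\bar v\leq A\log R+C .
\]
Hence $A\geq\Vol(L)=8\pi^2/n$. Letting $R_0\to\infty$ gives
\[
0\leq\int_\cM Q\leq4\pi^2\Bigl(N^+-\frac2n\Bigr).
\]
This proves the inequality, and shows that $Q\equiv0$ if $N^+=2/n$. In that case $f>0$ and $v=x/m$ by Lemma \ref{lem:eq}. So \eqref{eq:flux} is an equality, which reads $\Phi(R)=-8\pi^2/n$, and \eqref{eq:mass} follows from \eqref{eq:Phi}. \qed

\section{Proof of the main theorem}\label{sec:proof}

We first show that the topology forces equality in Proposition \ref{prop:ineq}.

\begin{lemma}\label{lem:two}
In cases \eqref{case:K} and \eqref{case:TB}, $N^+=N^-=2/n$. In case \eqref{case:TB}, the fixed point set is a bolt.
\end{lemma}

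\begin{proof}
By \eqref{eq:N},
\begin{equation}\label{eq:Nsum}
N^++N^-=4\nbolts+\sum_{\mathrm{nuts}}\frac{2}{\max(|p|,|q|)} .
\end{equation}
By Lemma \ref{lem:fix}, $\Fix$ consists of one bolt or of two nuts, and if $n>1$ it consists of two nuts which both have the weight $n$. In every case $N^++N^-\leq4/n$. Proposition \ref{prop:ineq}, applied to both orientations, gives $N^\pm=2/n$. By Lemma \ref{lem:eq}, $f_+$ and $f_-$ then have no zeros.

In case \eqref{case:TB} we have $n=1$. If there were nuts, \eqref{eq:Nsum} would force $|p|=|q|=1$, and then $f_+$ or $f_-$ would have a zero by \eqref{eq:fpq}.
\end{proof}

\begin{lemma}\label{lem:three}
In case \eqref{case:CT}, $N^+=2/n$ for one of the two orientations.
\end{lemma}

\begin{proof}
It suffices to find an orientation with $N^+\leq2/n$. By Lemma \ref{lem:fix}, $\Fix$ consists of a bolt and a nut, or of three nuts. In the first case the same lemma shows that $n=1$ and $|p|=|q|=1$. For the orientation with $pq=-1$ we get $N^+=2$.

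In the second case each weight $w>1$ that occurs is shared by exactly two nuts, and $\sum1/(pq)=0$ by Lemma \ref{lem:charge}. If two nuts shared two weights $w,w'>1$, the third would have weights $1,1$, and $\pm\frac1{ww'}\pm\frac1{ww'}\pm1=0$ is impossible. So the weights of the three nuts have the form
\[
\{w_2,w_3\},\qquad\{w_1,w_3\},\qquad\{w_1,w_2\},
\]
with integers $w_k\geq1$. If $\sigma_k$ is the sign of $pq$ at the $k$-th nut, then $\sum1/(pq)=0$ becomes $\sigma_1w_1+\sigma_2w_2+\sigma_3w_3=0$. After renumbering and choosing the orientation, $\sigma_1=\sigma_2=-1$, $\sigma_3=1$ and $w_3=w_1+w_2$. Therefore
\[
N^+=-\frac{w_1}{w_2w_3}-\frac{w_2}{w_1w_3}+\frac{w_3}{w_1w_2}=\frac{w_3^2-w_1^2-w_2^2}{w_1w_2w_3}=\frac2{w_3}.
\]
Since $n$ is $1$ or a weight, $n\leq w_3$, and so $N^+\leq2/n$.
\end{proof}

Next we show that an instanton with $\chi[\cM]=2$ is determined by its data at one fixed point.

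\begin{lemma}[Rigidity]\label{lem:rigid}
Let $(\cM,g,\xi)$ and $(\cM',g',\xi')$ be oriented $S^1$-instantons, normalized as in Lemma \ref{lem:asymp}, both in case \eqref{case:K} or both in case \eqref{case:TB}. Suppose that $e=e'$, and that there are fixed points $o\in\cM$ and $o'\in\cM'$ at which \eqref{eq:weights} holds with the same $(p,q)$. Then $\cM$ and $\cM'$ are isometric.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:two} and Proposition \ref{prop:ineq}, Lemma \ref{lem:eq} applies to both orientations of $\cM$. It gives constants $m_\pm>0$ and nowhere vanishing forms $K^\pm$. Evaluating the flux of $\tau$ at infinity by \eqref{eq:mass}, and evaluating \eqref{eq:sum} at $o$, we get
\[
m_+-m_-=\frac{ne}2,\qquad \sqrt{m_+|p+q|}+\sqrt{m_-|p-q|}=1 .
\]
Here $ne=e$, because $e=0$ in case \eqref{case:K} and $n=1$ in case \eqref{case:TB}. By monotonicity these two equations have at most one positive solution. So the constants $m_\pm$ are the same for $\cM$ and $\cM'$.

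By \eqref{eq:system}, the triple $(\xi,K^+,K^-)$ solves the closed system
\begin{equation}\label{eq:ODE}
\nabla_XK^\pm=2(X\wedge\xi)^\pm,\qquad \nabla_X\xi=\frac12\,\iota_X\Bigl(\frac{m_+K^+}{|K^+|^3}+\frac{m_-K^-}{|K^-|^3}\Bigr),
\end{equation}
and the curvature $W^++W^-$ is an algebraic function of $m_\pm$ and $K^\pm$. The same holds on $\cM'$. Let $\Theta\colon T_o\cM\to T_{o'}\cM'$ be the isometry that matches the frames in \eqref{eq:weights}. It matches the forms $F^\pm$, and therefore the forms $K^\pm=m_\pm^{1/2}f_\pm^{-3/2}F^\pm$. Both Killing fields vanish at the base points.

Consider broken geodesics from $o$ and $o'$ which correspond under $\Theta$ and parallel transport. In parallel frames along them, \eqref{eq:ODE} becomes one and the same system of ordinary differential equations, with the same initial values. So the two solutions agree, and hence the two curvature tensors agree in these frames. The Cartan--Ambrose--Hicks theorem states that complete simply connected Riemannian manifolds whose curvature tensors agree in this way along all corresponding broken geodesics are isometric, see \cite{Ambrose}, \cite[Ch.~1]{CE}.
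\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Point \eqref{case:CT} follows from Lemma \ref{lem:three}, Proposition \ref{prop:ineq} and Lemma \ref{lem:eq}.

For point \eqref{case:TB}, let $\cM'$ be the Taub-bolt instanton \cite{Page}, which is an $S^1$-instanton on $\CP^2\setminus\{\mathrm{pt.}\}$. Normalize it, and orient $\cM$ and $\cM'$ so that $e=e'=1$. By Lemma \ref{lem:two} both have a bolt. At a point of a bolt, \eqref{eq:weights} holds with $(p,q)=(1,0)$ for either orientation. So Lemma \ref{lem:rigid} applies.

For point \eqref{case:K}, choose a fixed point $o\in\cM$. Since $f_\pm(o)\neq0$, we have $|p|\neq|q|$. Choose the frame and the orientation so that $p>q\geq0$. Recall that the Kerr instanton with mass $\mu>0$ and rotation parameter $a\geq0$ is an ALF instanton on $\Reals^2\times S^2$, see \cite{GH77,GH79,BG}. Its Killing field of unit length at infinity is $\xi'=\kappa\,\partial_\psi-\Omega\,\partial_\phi$, where $\partial_\psi$ and $\partial_\phi$ generate the $2\pi$-periodic rotations of the two factors, and
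\[
\kappa=\frac{\sqrt{\mu^2+a^2}}{2\mu r_+},\qquad \Omega=\frac{a}{2\mu r_+},\qquad r_+=\mu+\sqrt{\mu^2+a^2}.
\]
The ratio $\Omega/\kappa$ takes every value in $[0,1)$, so by scaling there is a Kerr instanton $\cM'$ with $(\kappa,\Omega)=(p,q)$. As $p$ and $q$ are coprime, $\xi'$ generates an effective action of $\Reals/2\pi\Zbb$. Let $o'$ be a pole of $\{0\}\times S^2$, and orient $\cM'$ so that \eqref{eq:weights} holds there with the pair $(p,q)$. Since $e=e'=0$, Lemma \ref{lem:rigid} shows that $\cM$ is isometric to $\cM'$.

In both cases, undoing the rescaling of Lemma \ref{lem:asymp} keeps the metric in its family. \qed

\section{Concluding remarks}

The topology of $\cM$ entered only through simple connectivity, the homology groups, and $\pi_1(L)$. In case \eqref{case:CT}, formula \eqref{eq:system} shows that $W^+$ has no zeros, so the Hermitian structure is not K\"ahler. Li's classification of Hermitian non-K\"ahler instantons \cite{Li} then identifies the metric as a Chen--Teo instanton. That classification is not needed for Theorem \ref{thm:main}.

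\end{document}
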